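\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{warning}[thm]{Warning}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Mand}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\sub}{\subseteq}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}

\title{Finite self-similarity and computability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A space is finitely self-similar, in Leinster's sense, if it belongs to the
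universal solution of a finite system of gluing equations. I show that these
are exactly the compact spaces presented by finite automata, and that up to
shape they are exactly the computable compact subsets of Euclidean spaces.
Indeed, every computable compact set is a cell-like image of a graph-directed
self-similar subset of a cube. It follows that every recursively presented
abelian group occurs in their \v{C}ech cohomology, that no nontrivial property
of shape can be decided from the equations, and that the homeomorphism problem
is $\Sigma^1_1$-complete. I also disprove Leinster's conjecture that the Julia
set of every rational function is finitely self-similar.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A recursive description of a space may be infinite or finite. In Leinster's
theory~\cite{SS1}, such a description is a system of equations, each
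presenting one space as a gluing of finitely many spaces, and what it
describes is its universal solution. If infinitely many equations are allowed,
the spaces that arise are precisely the compact metrizable ones~\cite{SS2}. If
only finitely many are allowed, the spaces that arise are called
\demph{finitely self-similar}. The examples that motivated the theory are of
this second kind. Leinster conjectured that the Julia set of every rational
function is among them (\cite[Conjecture~2]{GSSO}, repeated in~\cite{SS}). He
also proposed developing their algebraic topology, with invariants drawn from
the equations.

This paper identifies the finitely self-similar spaces, determines which
shapes they have, and settles the conjecture. (Shape is the version of
homotopy type suited to spaces with bad local structure. It agrees with
homotopy type on polyhedra, and it determines \v{C}ech cohomology.)

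The results follow a pattern familiar from finitely generated groups.
\begin{enumerate}
\item Every finitely presented group is recursively presented.
\item Up to embedding, this is the only restriction: that is Higman's
  theorem~\cite{Hig}.
\item Little about a group can be decided from a finite presentation.
\item There are only countably many finitely presented groups, so most members
  of an uncountable family are not finitely presented.
\end{enumerate}
For spaces, the starting point is that \emph{a space is finitely self-similar
if and only if it can be presented by a finite automaton}
(Theorem~\ref{thm:automata}). The pattern then goes as follows.
\begin{enumerate}
\item Every nonempty finitely self-similar space is homeomorphic to a
  computable compact subset of some $\R^N$ (\S\ref{sec:univ}).
\item Up to shape, this is the only restriction. In fact, \emph{every
  computable compact subset of $\R^N$ is the image of a graph-directed
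  self-similar set under a map whose fibres have the shape of a point}. The
  similarities involved all have the form $x \mapsto (x+v)/3$, as for the
  Cantor set and the Menger sponge. This is the main result
  (Theorem~\ref{thm:univ}, proved in
  \S\S\ref{sec:univ}--\ref{sec:proofs}).
\item No nontrivial property of shape can be decided from the equations, and
  the homeomorphism problem is $\Sigma^1_1$-complete. In each degree
  $k \geq 2$, the \v{C}ech cohomology groups that occur are exactly the
  recursively presented abelian groups (\S\ref{sec:inv}).
\item Quadratic Julia sets fall into uncountably many homeomorphism classes,
  so Leinster's conjecture is false. It is true for subhyperbolic rational
  functions (\S\ref{sec:julia}).
\end{enumerate}

Several earlier lines of work bear on this one. Spaces presented by automata
go back to Fried's finitely presented dynamical systems~\cite{Fri}, and have
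been studied for their own sake by Kopra and Salo~\cite{KS} and by
Bandt~\cite{Ban}. Kopra and Salo show that finite simplicial complexes are
automatic. They also show that their `sofically presented' systems are
finite-dimensional and have undecidable homeomorphism and conjugacy problems.
They leave open whether those problems are semidecidable; we will see that
they are not. Bandt shows that his spaces are unions of copies of finitely
many pieces. To obtain a system in Leinster's sense one must also control all
the overlaps, with possibly unboundedly many pieces meeting at a point, and
that is the work of~\S\ref{sec:cells}.

Individual undecidability results for self-affine sets were proved by
Dube~\cite{Dub} and by Jolivet and Kari~\cite{JK}. The use of the
configuration graph of a Turing machine in~\S\ref{sec:construction} is a
standard device from the theory of automatic graphs; see especially
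Ly~\cite{Ly}, who applies it to connectivity and ends. The statement of the
main theorem is modelled on those of Higman and, in symbolic dynamics,
Hochman~\cite{Hoc}. I know of no earlier result of this kind for self-similar
spaces.

\paragraph*{Notation and terminology}
A \demph{compactum} is a compact metrizable space. Deformation retractions are
always strong. A nonempty compact set $X \sub \R^N$ is \demph{computable} if
some algorithm, given $k$, produces a finite subset of $\Q^N$ within Hausdorff
distance $2^{-k}$ of $X$.

I recall the definitions of~\cite{SS1} in the finite case. Let $\A$ be a
finite category. A functor $X: \A \to \Set$ is \demph{nondegenerate} if
$- \otimes X$ preserves finite connected limits. A functor $\A \to \Top$ is
nondegenerate if its underlying $\Set$-valued functor is, and it sends every
arrow to a closed map. A \demph{finite system} is a finite category $\A$ with
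a functor $M: \A^{\mathrm{op}} \times \A \to \Set$ such that each $M(b,a)$ is
finite and each $M(b,-)$ is nondegenerate. Its \demph{universal solution}, if
there is one, is the terminal coalgebra $I$ for the endofunctor
\[
(M \otimes X)a = \int^b M(b,a) \times Xb
\]
of the category of nondegenerate functors $\A \to \Top$. The finitely
self-similar spaces are those homeomorphic to some such $Ia$.

An \demph{address} in $a$ is a sequence $(m_n)_{n \geq 1}$ with
$m_n \in M(a_n, a_{n-1})$ and $a_0 = a$. A \demph{ladder} from $(m_n)$ to
$(m'_n)$ is a sequence of arrows $f_n: a_n \to a'_n$ with $f_0 = 1_a$ and
$m'_n f_n = f_{n-1} m_n$. We need three of Leinster's results.
\begin{description}
\item[L1] Any sum of representable functors is nondegenerate
  \cite[2.6]{SS1}.
\item[L2] If the universal solution $I$ exists then $Ia$ is a Hausdorff
  quotient of the compact space of addresses in $a$. Two addresses have the
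  same image just when some third address admits a ladder to each
  \cite[2.3, 5.5, 6.4, 6.7, A.1]{SS1}.
\item[L3] Let $J: \A \to \Top$ be nondegenerate, with each $Ja$ compact and
  nonempty. Let $\psi: M \otimes J \to J$ be an isomorphism, with components
  $\psi_m: Jb \to Ja$ for $m \in M(b,a)$. If
  $\bigcap_n \psi_{m_1} \cdots \psi_{m_n}(Ja_n)$ has at most one point for
  every address, then $J$ is the universal solution \cite[1.4]{SS2}.
\end{description}

\section{Automatic spaces}
\label{sec:auto}

Two distinct ternary expansions name the same point of $[0,1]$ just when they
have the forms $u\,s\,222\ldots$ and $u\,(s+1)\,000\ldots$. A finite automaton
reading the two in step can check this. In this section I describe the spaces
that admit a notation with the same property.

Let $\Sigma$ be a finite, totally ordered alphabet. A subset of $\Sigma^\N$ is
\demph{regular} if it is accepted by a B\"uchi automaton. A tuple of sequences
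is regarded as a sequence of tuples, so we can also speak of regular
relations; the lexicographic order is one. The following facts are standard
\cite{Buc,PP}.
\begin{description}
\item[R1] A relation defined from regular relations by a first-order formula
  is regular, and an automaton for it can be computed. The truth of a
  first-order sentence about regular relations can be decided.
\item[R2] A closed set $L \sub \Sigma^\N$ is regular if and only if there are
  only finitely many sets $u^{-1}L = \{\xi \mid u\xi \in L\}$, where $u$ runs
  over finite words. Equivalently, $L$ consists of the labels of the infinite
  paths from some vertex of a finite directed graph with edges labelled in
  $\Sigma$. The closure of a regular set is regular.
\end{description}

\begin{defn}[compare \cite{KS}]
An \demph{automatic space} is a Hausdorff space $X$ equipped with a continuous
surjection $\pi: L \to X$, where $L \sub \Sigma^\N$ is closed and the relation
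\[
E = \{(\xi,\eta) \in L \times L \mid \pi\xi = \pi\eta\}
\]
is regular. A subset of a finite product of automatic spaces is
\demph{regular} if its inverse image in the product of the sequence spaces is
regular. A map is \demph{regular} if its graph is.
\end{defn}

Automatic spaces are compacta, and \textbf{R1} applies to regular relations on
them. I also call a space automatic if it admits such a presentation.

\begin{lemma}[Closure]
\label{lemma:closure}
Finite sums, finite products and closed regular subspaces of automatic spaces
are automatic. If $W$ and $Y$ are automatic, $B \sub W$ is closed and regular,
and $f: B \to Y$ is continuous and regular, then $Y \cup_f W$ is automatic.
In each case the canonical maps are regular.
\end{lemma}

\begin{proof}
The first sentence is immediate. The adjunction space $Y \cup_f W$ is a
Hausdorff quotient of $Y + W$. Two distinct points are identified just when
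$f$ sends one to the other or sends both to the same point, and this is a
first-order condition.
\end{proof}

\begin{example}[Triadic sets]
\label{eg:triadic}
Take a finite directed graph in which each edge $e$ has a label
$v_e \in \{0,1,2\}^N$. For each vertex $a$, let $K_a \sub [0,1]^N$ consist of
the points having a ternary expansion that labels an infinite path from $a$.
Then
\[
K_a = \bigcup_{e:\, a \to b} (K_b + v_e)/3,
\]
so these are graph-directed self-similar sets~\cite{MW}. Call them
\demph{triadic}. By \textbf{R1} and \textbf{R2}, the triadic sets are exactly
the closed regular subsets of cubes in their ternary presentation
(compare~\cite{CLR}). In particular, they are automatic.
\end{example}

\begin{example}[Dynamical examples]
\label{eg:dynamical}
The limit space of a contracting self-similar group is automatic, since two
sequences are identified just when they label a path in the finite Moore
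diagram of the nucleus \cite[\S3.6]{Nek}. The Julia set of any subhyperbolic
rational function is such a limit space \cite[\S6.4]{Nek}. The boundary of a
hyperbolic group is also automatic: the geodesic rays from the identity form a
closed regular set, and two of them have the same endpoint just when they stay
within a fixed distance of each other (see~\cite{CP}).
\end{example}

\section{Cells}
\label{sec:cells}

\begin{thm}[Equations and automata]
\label{thm:automata}
A space is finitely self-similar if and only if it is automatic. Each kind of
description can be computed from the other.
\end{thm}

So all the spaces in Examples~\ref{eg:triadic} and~\ref{eg:dynamical} are
finitely self-similar, and the class has the closure properties of
Lemma~\ref{lemma:closure}.

`Only if' is quick. In a finite system, addresses and ladders are sequences
over finite alphabets, subject only to conditions on the first letter and on
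consecutive letters. They therefore form regular sets, and \textbf{L2} and
\textbf{R1} show that $Ia$ is automatic.

For `if', fix an automatic space $\pi: L \to X$. We may assume that $X$ is
nonempty. As in Leinster's construction of an infinite system for an arbitrary
compactum~\cite{SS2}, we use intersections of members of finer and finer
covers. The problem is to fold these intersections into a finite category.

The \demph{tiles} of level $n$ are the sets $T_u = \pi(L \cap u\Sigma^\N)$,
for $u \in \Sigma^n$. Their diameters tend uniformly to $0$ as
$n \to \infty$. For $x \in X$, let $C_n(x)$ be the intersection of the tiles
of level $n$ containing $x$. A \demph{cell} of level $n$ is a set of this
form; we regard the level as part of the data. For any cell $C$ of level $n$,
\[
x \in C \quad\Longrightarrow\quad C_{n+1}(x) \sub C_n(x) \sub C.
\]
In particular, $C_n(x)$ is the least cell of level $n$ containing
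$C_{n+1}(x)$.

Let $C$ be a cell of level $n$. Each $u \in \Sigma^n$ gives a \demph{chart}
$\phi_u$ of $C$: this is the partial map $\xi \mapsto \pi(u\xi)$, defined when
$u\xi \in L$ and $\pi(u\xi) \in C$. List the charts in lexicographic order of
$u$, and delete every entry that repeats an earlier one. The resulting list
$(\phi_1, \ldots, \phi_k)$ is the \demph{atlas} of $C$.

An \demph{isomorphism} between two cells, of possibly different levels, is a
homeomorphism that carries the one atlas to the other, entry by entry. The
images of the charts cover the cell, so there is at most one isomorphism
between any two cells.

\begin{lemma}[Finitely many types]
\label{lemma:types}
There are only finitely many isomorphism classes of cells.
\end{lemma}

\begin{proof}
Let $C$ be a cell of level $n$, and choose $v \in \Sigma^n$ with
$C \sub T_v$. For $u \in \Sigma^n$, put
\[
E_u = (u,v)^{-1}E = \{(\xi,\eta) \mid \pi(u\xi) = \pi(v\eta)\}.
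\]
By \textbf{R2}, these relations belong to a finite set independent of $n$, $u$
and $v$. The domain $D$ of $\phi_v$ is the intersection of the second
projections of those $E_u$ for which $C \sub T_u$. The space $C$ is the
quotient of $D$ by $E_v$. For $\eta \in D$, we have
$\phi_u(\xi) = \phi_v(\eta)$ just when $(\xi,\eta) \in E_u$.

So $C$ is determined up to isomorphism by the relation $E_v$, the set
$\{E_u \mid C \sub T_u\}$, and the list of distinct relations $E_u$ in order
of first appearance. There are finitely many possibilities for each.
\end{proof}

\begin{lemma}[Restriction of isomorphisms]
\label{lemma:restriction}
Let $h: C \to C'$ be an isomorphism between cells of levels $n$ and $n'$. For
each $x \in C$, it restricts to isomorphisms
\[
C_n(x) \to C_{n'}(hx), \qquad C_{n+1}(x) \to C_{n'+1}(hx).
\]
\end{lemma}

\begin{proof}
It is enough to describe these cells and their atlases in terms of the atlas
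$(\phi_1, \ldots, \phi_k)$ of $C$. The cell $C_n(x)$ is the intersection of
those images of the $\phi_i$ that contain $x$. Its atlas is obtained by
restricting each $\phi_i$ to the inverse image of $C_n(x)$ and deleting
repetitions. The cell $C_{n+1}(x)$ and its atlas are obtained in the same way
from the maps $\xi \mapsto \phi_i(s\xi)$, where $s \in \Sigma$, listed in
lexicographic order of $(i,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:automata}]
Choose one cell from each isomorphism class, including the cell $X$ of level
$0$. These are the objects of $\A$. Write $Ja$ for the underlying space of
$a$. If $a$ has level $n$, put
\begin{align*}
\A(b,a) &= \{\text{isomorphisms from $b$ to a cell of level $n$ inside
  $Ja$}\},\\
M(b,a) &= \{\text{isomorphisms from $b$ to a cell of level $n+1$ inside
  $Ja$}\}.
\end{align*}
These are finite sets of embeddings $Jb \to Ja$. By
Lemma~\ref{lemma:restriction}, composition of embeddings makes $\A$ a finite
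category and makes $M$ and $J$ functors.

Call $y \in Jb$ \demph{generic} if it lies in no smaller cell of the same
level as $b$. Likewise, call $m \in M(c,b)$ \demph{generic} if its image lies
in no smaller cell of the same level as $b$. Every $x \in Ja$ is uniquely of
the form $f(y)$ with $f \in \A(b,a)$ and $y$ generic, since the image of $f$
has to be $C_n(x)$. Every $m \in M(c,a)$ is uniquely of the form $fm'$ with
$m'$ generic, since the image of $f$ has to be the least cell of level $n$
containing the image of $m$. So the underlying functor of $J$, and each
functor $M(c,-)$, is a sum of representables indexed by the generic elements.
By \textbf{L1}, $(\A,M)$ is a finite system. The spaces $Ja$ are compact
Hausdorff, so $J$ is nondegenerate.

It also follows that as a set,
\[
(M \otimes J)a \cong \sum_b \ \sum_{\text{generic } y \in Jb} M(b,a).
\]
Every $x \in Ja$ is uniquely of the form $m(y)$ with $m \in M(b,a)$ and $y$
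generic, since the image of $m$ has to be $C_{n+1}(x)$. Hence the natural map
$(M \otimes J)a \to Ja$ given by $m \otimes y \mapsto m(y)$ is a continuous
bijection from a compact space to a Hausdorff space, and so a homeomorphism.
Finally, for any address in $a$, the image of $m_1 \cdots m_k$ is a cell of
level $n+k$, and the diameters of these cells tend to $0$. By \textbf{L3}, $J$
is the universal solution.

All of this is effective. Cells are regular sets, and isomorphism of two given
cells is a first-order condition. So we can list the cells level by level,
stopping at the first level that contributes no new isomorphism class. By
Lemma~\ref{lemma:restriction}, no later level contributes one either.
\end{proof}

The \demph{rank} $\rk C$ of a cell $C$ is the greatest $r$ for which there is
a chain $C^0 \subsetneq \cdots \subsetneq C^r = C$ of cells of the same level.
By Lemmas~\ref{lemma:types} and~\ref{lemma:restriction}, the ranks are
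bounded, say by $d$.

\begin{cor}[Finite dimension]
\label{cor:dim}
$\dim X \leq d$.
\end{cor}

\begin{proof}
Fix $n$. The sets $C^\circ = \{x \mid C_n(x) = C\}$, for cells $C$ of level
$n$, partition $X$. If $C$ and $D$ are distinct and of equal rank then
$C \cap D^\circ = \emptyset$. So among the sets $C^\circ$ of any one rank,
none meets the closure of another, and they can be enlarged slightly to
disjoint open sets. This gives open covers of arbitrarily small mesh in which
each point lies in at most $d+1$ sets.
\end{proof}

\section{The universality theorem}
\label{sec:univ}

In this section I state the main theorem and reduce it to a single
construction. The construction is carried out in~\S\ref{sec:construction} and
verified in~\S\ref{sec:proofs}.

A compactum is \demph{cell-like} if it has the shape of a point. A continuous
map is \demph{cell-like} if all its fibres are; in particular, it is
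surjective. We use three facts from shape theory \cite{Bor,MS}, the last of
which is due to Sher~\cite{She}.
\begin{description}
\item[Sh1] Homotopy equivalent compacta have the same shape. If every map in
  an inverse sequence of compacta is a homotopy equivalence, then the limit
  has the same shape as the terms.
\item[Sh2] If $B$ is a cell-like closed subset of a compactum $F$, then $F$
  and $F/B$ have the same shape.
\item[Sh3] If there is a cell-like map between two finite-dimensional
  compacta, then they have the same shape.
\end{description}
By \textbf{Sh2}, if $F_1$, $F_2$ and $F_1 \cap F_2$ are cell-like then so is
$F_1 \cup F_2$, because $(F_1 \cup F_2)/F_2 \cong F_1/(F_1 \cap F_2)$. By
\textbf{Sh3}, a composite of cell-like maps between finite-dimensional
compacta is cell-like.

\begin{thm}[Universality]
\label{thm:univ}
Every computable compact set $X \sub \R^N$ is the image of a triadic set under
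a cell-like map. A graph defining the triadic set can be computed from an
algorithm for $X$. Moreover, the following conditions on a nonempty compactum
are equivalent:
\begin{enumerate}
\item it has the shape of a finitely self-similar space;
\item it has the shape of a computable compact subset of a Euclidean space;
\item it has the shape of a triadic set.
\end{enumerate}
\end{thm}

The triadic set will usually lie in a cube of dimension much greater than $N$.

\begin{example}
Nest solid tori in $\R^3$, in a computable way, so that the $n$th winds $n$
times round its predecessor. The intersection is a solenoid with
$\check{H}^1 \cong \Q$. No stage of this construction repeats an earlier one,
but the solenoid has the shape of a triadic set.
\end{example}

\begin{warning}
Shape cannot be replaced by homeomorphism type. The ordinal $\omega^\omega+1$
is homeomorphic to a computable subset of $\R$. Suppose it were automatic.
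Each cell not containing the greatest point would have finite
Cantor--Bendixson height, and by Lemma~\ref{lemma:types} these heights would
be bounded. Every other point has a neighbourhood that is a finite union of
such cells. But $\omega^\omega+1$ has points of every finite Cantor--Bendixson
rank.
\end{warning}

Theorem~\ref{thm:univ} follows from three propositions.

\begin{propn}[Computable embedding]
\label{propn:embedding}
Every nonempty automatic space is homeomorphic to a computable compact subset
of a Euclidean space.
\end{propn}

\begin{propn}[Triadic resolution]
\label{propn:triadic}
For every nonempty automatic space $X$, one can compute a triadic set that
admits a cell-like map to $X$.
\end{propn}

\begin{propn}[Automatic resolution]
\label{propn:resolution}
For every computable compact set $X \sub \R^N$, one can compute an automatic
space that admits a cell-like map to $X$.
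\end{propn}

Indeed, all the spaces involved are finite-dimensional by
Corollary~\ref{cor:dim}. So the last two propositions give the first two
sentences of the theorem, and \textbf{Sh3} then gives (2)$\Rightarrow$(3).
Theorem~\ref{thm:automata} gives (3)$\Rightarrow$(1), and together with
Proposition~\ref{propn:embedding} it gives (1)$\Rightarrow$(2).

\begin{proof}[Proof of Proposition~\ref{propn:embedding}]
Let $X$ be automatic, with $\dim X \leq d$, and put $N = 2d+1$. Embeddings are
dense among continuous maps $X \to \R^N$ \cite[Ch.~V]{HW}. In this proof, only
words with nonempty tiles are considered.

A \demph{sketch} $(g,m,\varepsilon)$ consists of $m \in \N$, a rational
$\varepsilon > 0$, and a point $g(u) \in \Q^N$ for each word $u$ of length
$m$, such that $|g(u) - g(v)| < \varepsilon$ whenever $T_u$ meets $T_v$. Given
a sketch, choose a partition of unity $(\lambda_v)$ on $X$ in which
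$\lambda_v$ vanishes on every tile of level $m$ disjoint from $T_v$. Then the
map $f = \sum_v \lambda_v g(v)$ satisfies $|f - g(u)| < \varepsilon$ on each
$T_u$. After a small perturbation, $f$ is an embedding with the same property.

Now let $k \in \N$. Approximating $f$ on tiles of high level gives a sketch
$(g',m',\varepsilon')$, with $m' \geq \max(m,k)$ and
$\varepsilon' \leq \varepsilon/2$, such that
\begin{itemize}
\item $|g'(u') - g(u)| < \varepsilon$ whenever $u$ is a prefix of $u'$, and
\item $|g'(u') - g'(v')| > 5\varepsilon'$ whenever the prefixes of $u'$ and
  $v'$ of length $k$ have disjoint tiles.
\end{itemize}
These conditions are decidable, so such a sketch can be found by search. Start
with a constant sketch and do this for $k = 1, 2, \ldots$, obtaining a
computable sequence $(g_k,m_k,\varepsilon_k)$.

Regard each $g_k$ as a locally constant function on $L$. These functions
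converge uniformly to a function $g_\infty$, with
$|g_\infty - g_k| \leq 2\varepsilon_k$. If $\pi\xi = \pi\eta$ then
$g_\infty(\xi) = g_\infty(\eta)$. Otherwise, the prefixes of $\xi$ and $\eta$
of some length $k$ have disjoint tiles, and then
$|g_\infty(\xi) - g_\infty(\eta)| > \varepsilon_k$. So $g_\infty$ induces an
embedding of $X$. Its image is within Hausdorff distance $2\varepsilon_k$ of
the finite image of $g_k$, and is therefore computable.
\end{proof}

The next proof uses a finite version of Segal's thickening of a classifying
space~\cite{Seg}. Fix $d \in \N$, and identify the $d$-simplex with
\[
\Delta = \{t \in [0,1]^{d+1} \mid \max\nolimits_i t_i = 1\}.
\]
For a compactum $F$ with a closed partial order, let $S(F)$ be the subspace of
the $(d+1)$-fold join $F * \cdots * F$ consisting of the points
$t_0 p_0 + \cdots + t_d p_d$ such that
\begin{equation}
\label{eq:ordered}
p_i \leq p_j \quad\text{whenever } i < j \text{ and } t_i, t_j > 0.
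\end{equation}
This subspace is closed, and $S$ preserves limits of inverse sequences.

\begin{lemma}[Contractible joins]
\label{lemma:join}
Let $F$ be a finite poset with a least element, admitting a strictly
increasing map $\rk: F \to \{0, \ldots, d\}$. Then $S(F)$ is contractible.
\end{lemma}

\begin{proof}
$S(F)$ is the order complex of the poset $\{0, \ldots, d\} \times F$ in which
$(i,p) < (j,p')$ means that $i < j$ and $p \leq p'$. The maps
\[
\alpha(i,p) = (\min(i, \rk p), p), \qquad \alpha'(i,p) = (\rk p, p)
\]
preserve order, and $\mathrm{id} \geq \alpha \leq \alpha'$. Comparable maps of
posets are homotopic, so the identity is homotopic to $\alpha'$. The image of
$\alpha'$ has a least element, so its order complex is a cone.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:triadic}]
We use the notation of~\S\ref{sec:cells}, with $d$ a bound on the ranks. Let
$P_n$ be the poset of cells of level $n$. Sending each cell to the least cell
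of the previous level containing it defines order-preserving maps
$P_{n+1} \to P_n$. Let $P$ be the limit. An element of $P$ is a decreasing
sequence of cells, so determines a point of $X$. This point depends
continuously on the element, and comparable elements determine the same point.
We therefore have a continuous map $S(P) \to X$.

The fibre over $x$ is the limit of the spaces $S(F_n)$, where $F_n$ is the
poset of cells of level $n$ containing $x$. This poset has least element
$C_n(x)$. By Lemma~\ref{lemma:join} and \textbf{Sh1}, the map $S(P) \to X$ is
cell-like. Also $\dim S(P) \leq d$, since $S(P)$ is a limit of polyhedra of
dimension at most $d$.

Next we code $P$ by addresses. Given $(C_n) \in P$, let $h_n: Ja_n \to C_n$ be
the isomorphism from the chosen representative, and put
$m_n = h_{n-1}^{-1} h_n$. This identifies $P$ with the closed regular set of
addresses in $X$ all of whose terms are generic. One element of $P$ is below
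another just when there is a ladder from the first address to the second,
namely $f_n = (h'_n)^{-1} h_n$. So the order is regular too.

Code the letters of these addresses by distinct vectors in $\{0,2\}^h$, for
some $h$, and read the resulting sequences as ternary expansions. This embeds
$P$ in $[0,1]^h$ as a closed regular subset with a closed regular order. Put
\[
Y = \{(t, p_0, \ldots, p_d) \in \Delta \times ([0,1]^h)^{d+1} \mid
p_i \in P \text{ whenever } t_i > 0, \text{ and \eqref{eq:ordered} holds}\}.
\]
Then $Y$ is closed, and it is regular by \textbf{R1}, so it is triadic. The
map $Y \to S(P)$ that forgets $p_i$ when $t_i = 0$ has cubes as its fibres.
Hence the composite $Y \to S(P) \to X$ is cell-like.
\end{proof}

\section{Switches and cones}
\label{sec:construction}

Fix a computable compact set $X \sub \R^N$, with $N \geq 1$. Here I construct
the space and the map promised in Proposition~\ref{propn:resolution}.

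The set $X$ is obtained from a space of binary expansions by collapsing
certain finite sets to points. Up to homotopy, one can collapse a finite set
by spanning a simplex on it, and a simplex can be built by repeatedly forming
cones. The difficulty is that an automaton cannot tell which finite sets are
the right ones. We therefore attach something for \emph{every} tuple of
expansions, and build a Turing machine into it. If the machine runs forever
then what we have attached is a cone. If it halts then the cone is broken in
two, and neither half changes the shape.

Call a set $R$ of sequences \demph{effectively closed} if there is a Turing
machine that, started on a one-way infinite tape containing $z$, halts if and
only if $z \notin R$.

Put $\Omega = (\{0,1\}^N)^\N$, and let $\beta: \Omega \to [0,1]^N$ be binary
evaluation.

\begin{lemma}[General position]
\label{lemma:position}
After a computable scaling and translation, $X$ lies in $[0,1]^N$, the set
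$\beta^{-1}X$ is effectively closed, and there is a computable retraction
$r: \Omega \to \beta^{-1}X$.
\end{lemma}

\begin{proof}
First arrange that $X \sub [1/3, 2/3]^N$. Call $\theta \in (-1/3,1/3)^N$ good
for a closed dyadic cube $Q$ if the distance from $X + \theta$ to the centre
of $Q$, in the maximum norm, is different from half the side of $Q$. This
distance is a computable $1$-Lipschitz function of $\theta$. The good vectors
are dense: if equality holds, move a nearest point slightly towards the
centre. So inside any rational ball we can find a smaller closed rational ball
of vectors good for $Q$. Treating the cubes in turn produces a computable
$\theta$ that is good for all of them. Replace $X$ by $X + \theta$.

It is now decidable whether a dyadic cube meets $X$. Call a word live if its
cube meets $X$. Then $\beta^{-1}X$ consists of the sequences all of whose
prefixes are live, and every live word has a live extension by one letter. To
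compute $r\xi$, copy $\xi$ letter by letter; whenever the next letter would
make the output fail to be live, write instead the least letter that keeps it
live.
\end{proof}

Put $\rho = \beta r: \Omega \to X$ and $\ell = 2^N - 1$. For $x \in X$, the
set $S_x = \beta^{-1}(x)$ is nonempty and has at most $\ell+1$ elements. Write
$|z|$ for the set of entries of a tuple $z$. For $1 \leq k \leq \ell$, let
\[
Z_k = \{(z_0, \ldots, z_k) \in \Omega^{k+1} \mid z_0 \leq \cdots \leq z_k\},
\]
using the lexicographic order. This is closed and regular. Let $R_k \sub Z_k$
consist of
\begin{itemize}
\item the tuples $z$ such that $|z| \sub S_x$ for some $x \in X$, and
\item when $k = 1$, also the pairs $z$ such that $|z| = \{\xi, r\xi\}$ for
  some $\xi \in \Omega$.
\end{itemize}
The second clause will tie each unwanted sequence to a wanted one. By
Lemma~\ref{lemma:position}, $R_k$ is effectively closed. Note that if
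$z \in R_k$ then $\rho$ is constant on $|z|$.

\begin{lemma}[Switches]
\label{lemma:switch}
Let $Z$ be a closed regular set of sequences, and let $R \sub Z$ be
effectively closed. There are an automatic space $G$, a continuous regular map
$G \to Z$ with fibres $G_z$, two disjoint continuous regular sections
$z \mapsto 0_z$ and $z \mapsto 1_z$, and a partition of $Z \setminus R$ into
clopen subsets $U_1, U_2, \ldots$ of $Z$, such that
\begin{enumerate}
\item over $R$, the space $G$ deformation retracts fibrewise onto either
  section;
\item over each $U_n$, it deformation retracts fibrewise onto the union of the
  two sections.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a machine for $R$ that does not start in its halting state and never
leaves the left end of the tape. Let $U_n$ be the set of $z \in Z$ on which it
halts after exactly $n$ steps.

For $n \geq 1$, let $\Gamma_n$ be the finite set of \emph{all} configurations
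of the machine on the squares $0, \ldots, n$, whether or not they occur in a
computation. For $\gamma \in \Gamma_n$, let $\gamma^+$ be the next
configuration; put $\gamma^+ = \gamma$ if $\gamma$ has halted or the head is
about to leave these squares. Let $\gamma_n(z) \in \Gamma_n$ be the initial
configuration on the first $n+1$ letters of $z$.

Let $V$ consist of symbols $b_n$ for $n \geq 0$, and triples $(n,j,\gamma)$
with $n \geq 1$, $0 \leq j \leq n$ and $\gamma \in \Gamma_n$. In both cases,
call $n$ the \demph{height}. Let $V^+ = V \cup \{\infty\}$ be the one-point
compactification. For $z \in Z$, define $\nxt_z: V^+ \to V^+$ to fix $b_0$ and
$\infty$, and otherwise by
\begin{align*}
b_n &\mapsto (n, 0, \gamma_n(z)),\\
(n,j,\gamma) &\mapsto (n, j+1, \gamma^+) \qquad (j < n),\\
(n,n,\gamma) &\mapsto
\begin{cases}
b_{n+1} & \text{if $\gamma$ has halted,}\\
b_{n-1} & \text{if not.}
\end{cases}
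\end{align*}

Code each element of height $n$ by a word of length $n+1$: use a constant word
for $b_n$, and for $(n,j,\gamma)$ use $\gamma$ with its $j$th square marked.
Pad these words to infinite sequences with a new letter, take the closure, and
send the sequences without padding to $\infty$. This makes $V^+$ automatic.
The map $\nxt: Z \times V^+ \to V^+$ is regular, since a finite automaton can
check one step of a Turing machine. It is continuous, since it changes height
by at most $1$ and, in height $n$, depends on only $n+1$ letters of $z$.

Form $G$ by attaching $Z \times V^+ \times [0,1]$ to $Z \times V^+$ along
\[
(z,v,0) \mapsto (z,v), \qquad (z,v,1) \mapsto (z, \nxt_z v),
\]
and $(z,v,t) \mapsto (z,v)$ for all $t$ when $v \in \{b_0,\infty\}$. It is
automatic by Lemma~\ref{lemma:closure}. Put $0_z = (z,b_0)$ and
$1_z = (z,\infty)$. Thus $G_z$ is the one-point compactification of a locally
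finite directed graph in which one edge leaves each vertex other than $b_0$.

For $n \geq 1$, the path leaving $b_n$ simulates $n$ steps of the machine on
$z$. It arrives at $b_{n+1}$ if the machine has halted by then, and at
$b_{n-1}$ if not. Let the \demph{spine} be the union of these paths and the
two sections. Over $R$, the spine is $R \times [0,1]$, with the sections at
its ends. Over $U_n$, it is the product of $U_n$ with two disjoint arcs. The
first runs through $b_0, \ldots, b_{n-1}$ (and is a point if $n = 1$), and the
second runs through $b_n, b_{n+1}, \ldots$ to $\infty$.

It remains to deform $G$ onto the spine. The rest of $G_z$ consists of finite
trees attached to the spine, finitely many in each height. Contract them by
moving each point forward, at constant speed, to the first point of the spine
on its path. In bounded height this deformation is locally independent of $z$,
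and it changes heights by at most $1$. So it is continuous on all of $G$,
including along the section $1$.
\end{proof}

Call $g \in G_z$ \demph{left} if it is in the component of $0_z$, and
\demph{right} if it is in the component of $1_z$. Every point is one or the
other, and the points that are both are those over $R$. Over each $U_n$, the
left and right points form complementary open sets. Hence the set of all left
points and the set of all right points are closed in $G$.

We now build automatic spaces
\[
\Omega = Y_0 \sub Y_1 \sub \cdots \sub Y_\ell = Y,
\]
with regular inclusions. Each point $y$ will have a finite nonempty
\demph{support} $|y| \sub \Omega$, and there will be a map $q: Y \to X$. For
$S \sub \Omega$, write $Y_k(S) = \{y \in Y_k \mid |y| \sub S\}$. The following
conditions will hold.
\begin{description}
\item[Y1] For each $m$, the set
  $\{(z,y) \in \Omega^m \times Y_k \mid y \in Y_k(|z|)\}$ is closed and
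  regular.
\item[Y2] The map $q$ is continuous on $Y_k$, and $q(y) \in \rho(|y|)$ for all
  $y \in Y_k$.
\end{description}

On $Y_0$, put $|\xi| = \{\xi\}$ and $q = \rho$. Suppose that $Y_{k-1}$ has
been constructed. Take the switch $G$ for $R_k \sub Z_k$, and put
\[
W_k = \{(z,y,g) \mid z \in Z_k,\ y \in Y_{k-1}(|z|),\ g \in G_z\}.
\]
This is automatic by \textbf{Y1}. Attach $W_k$ to $Y_{k-1}$ by the rules
\begin{equation}
\label{eq:attach}
(z,y,0_z) \mapsto y, \qquad
(z,y,1_z) \mapsto z_0, \qquad
(z,z_0,g) \mapsto z_0.
\end{equation}
The rules agree where they overlap, so they define a continuous regular map on
a closed regular subset of $W_k$. Let $Y_k$ be the adjunction space; it is
automatic by Lemma~\ref{lemma:closure}. The points $(z,y,g)$ to which none of
the rules applies are said to be \demph{created over $z$}, and are given
support $|z|$.

Thus, the part of $W_k$ over $z$ contributes the smash product
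\[
K_z = Y_{k-1}(|z|) \wedge G_z,
\]
with basepoints $z_0$ and $1_z$. It is attached to $Y_{k-1}$ along the copy of
$Y_{k-1}(|z|)$ at $0_z$. For instance, if $k = 1$ and $z_0 \neq z_1$ then
$K_z$ is a copy of $G_z$ running from $z_1$ to $z_0$. If $k = 1$ and
$z_0 = z_1$ then $K_z$ is a point.

To check \textbf{Y1}, observe that the set in question is the union of the
corresponding set for $Y_{k-1}$ with the image of the compact regular set
\[
\{(z',(z,y,g)) \in \Omega^m \times W_k \mid |z| \sub |z'|\}.
\]
Finally, define $q$ on $W_k$ by
\[
q(z,y,g) =
\begin{cases}
q(y) & \text{if $g$ is left,}\\
\rho(z_0) & \text{if $g$ is right.}
\end{cases}
\]
If $g$ is both left and right then $z \in R_k$, so $\rho$ is constant on
$|z|$, and the two values agree by \textbf{Y2} for $Y_{k-1}$. The two cases
are closed conditions, so $q$ is continuous. It is compatible
with~\eqref{eq:attach}, so it descends to $Y_k$, and \textbf{Y2} holds.

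This completes the construction. By \textbf{R1}, a presentation of $Y$ can be
computed from machines for the sets $R_k$, and hence from an algorithm for
$X$. The map $q$ is not claimed to be regular.

\section{Topological proofs}
\label{sec:proofs}

To finish the proof of Proposition~\ref{propn:resolution}, and so of
Theorem~\ref{thm:univ}, we have to show that $q: Y \to X$ is cell-like. Fix
$x \in X$. We will remove two kinds of unwanted material from the fibre
$q^{-1}(x)$, and then show that what remains is cell-like.

\begin{lemma}[Pruning]
\label{lemma:pruning}
Let $O_1, O_2, \ldots$ be disjoint open subsets of a compactum $F$. Suppose
that for each $n$ there is a deformation retraction of $F$ onto
$F \setminus O_n$ during which no point of $O_n$ enters any other $O_m$. Then
$F$ has the same shape as $F \setminus \bigcup_n O_n$.
\end{lemma}

\begin{proof}
Put $F_n = F \setminus (O_1 \cup \cdots \cup O_n)$. The $n$th deformation
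restricts to a deformation retraction of $F_{n-1}$ onto $F_n$. Now apply
\textbf{Sh1} to the sequence of inclusions.
\end{proof}

Let $Y'$ consist of $\Omega$ together with all the points created over
elements of the sets $R_k$. If $z \in R_k$ then $K_z \sub Y'$. This is clear
for $k = 1$. For $k \geq 2$ it holds because every $z' \in Z_j$ with
$|z'| \sub |z|$ belongs to $R_j$. So $Y'$ is the union of $\Omega$ with the
images of the parts of the spaces $W_k$ over the sets $R_k$, and is therefore
compact.

\begin{lemma}[Removing broken cones]
\label{lemma:broken}
$q^{-1}(x)$ has the same shape as $q^{-1}(x) \cap Y'$.
\end{lemma}

\begin{proof}
Put $F^k = q^{-1}(x) \cap (Y_k \cup Y')$, so that $F^\ell = q^{-1}(x)$ and
$F^0 = q^{-1}(x) \cap Y'$. We show that $F^k$ and $F^{k-1}$ have the same
shape, for $1 \leq k \leq \ell$.

Let $U_1, U_2, \ldots$ be the partition of $Z_k \setminus R_k$ given by the
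switch, and let $O_n$ be the set of points created over elements of $U_n$.
Each $O_n$ is open in $Y_k$ and disjoint from the compact set $Y'$, so it is
open in $Y_k \cup Y'$. Removing all the sets $O_n$ leaves $Y_{k-1} \cup Y'$.

Deform $W_k$ by applying Lemma~\ref{lemma:switch}(2) to the coordinate $g$
over the clopen set $U_n$, and doing nothing elsewhere. This is compatible
with the rules~\eqref{eq:attach}: the two sections stay fixed, and a point
$(z,z_0,g)$ keeps that form. It therefore induces a deformation retraction of
$Y_k \cup Y'$ onto the complement of $O_n$, during which the points of $O_n$
stay in $O_n \cup Y_{k-1}$. Left points stay left and right points stay right,
so $q$ is preserved. Lemma~\ref{lemma:pruning} now applies to $F^k$ and the
sets $F^k \cap O_n$.
\end{proof}

\begin{lemma}[Removing unwanted sequences]
\label{lemma:unwanted}
$q^{-1}(x) \cap Y'$ has the same shape as $Y_\ell(S_x)$.
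\end{lemma}

\begin{proof}
For $\xi \in \Omega$, let $z(\xi) \in R_1$ be the pair with entries $\xi$ and
$r\xi$. It depends continuously on $\xi$. Put $D = \rho^{-1}(x) \setminus S_x$.
Since $q$ takes the constant value $\rho(z_0)$ on $K_z$ whenever $z \in R_k$,
we have
\[
q^{-1}(x) \cap Y' = Y_\ell(S_x) \cup \bigcup_{\xi \in D} K_{z(\xi)}.
\]
For $\xi \in D$, the space $K_{z(\xi)}$ is a copy of $G_{z(\xi)}$ joining
$\xi$ to $r\xi \in S_x$. It meets the rest of this union only at $r\xi$.

The set $D$ is open in the zero-dimensional compactum $\rho^{-1}(x)$. So it
can be partitioned into countably many compact open sets $D_n$, on each of
which either $\xi < r\xi$ throughout or $\xi > r\xi$ throughout. Put
\[
O_n = \bigcup_{\xi \in D_n} \bigl(K_{z(\xi)} \setminus \{r\xi\}\bigr).
\]
The complement of $O_n$ in $q^{-1}(x) \cap Y'$ is the union of $Y_\ell(S_x)$
with the image of the part of $W_1$ over the compact set
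$z(\rho^{-1}(x) \setminus D_n)$. Hence $O_n$ is open. By
Lemma~\ref{lemma:switch}(1), we can contract all the spaces $K_{z(\xi)}$ with
$\xi \in D_n$ simultaneously, each to its point $r\xi$. Now apply
Lemma~\ref{lemma:pruning}.
\end{proof}

\begin{lemma}[Finite supports]
\label{lemma:supports}
Let $0 \leq k \leq \ell$, and let $S$ be a nonempty subset of $S_x$ with at
most $k+1$ elements. Then $Y_k(S)$ is cell-like.
\end{lemma}

\begin{proof}
We use induction on $k$. The space $Y_0(S)$ is a point. For $k \geq 1$,
\[
Y_k(S) = Y_{k-1}(S) \cup \bigcup_z K_z,
\]
where $z$ runs over the finitely many elements of $Z_k$ with $|z| \sub S$.
Each such $z$ is in $R_k$, so $G_z$ deformation retracts to $1_z$, and hence
$K_z$ is contractible. Moreover, $K_z$ meets the union of the other pieces
exactly in $Y_{k-1}(|z|)$.

If $S$ has at most $k$ elements, begin with $Y_{k-1}(S)$, which is cell-like
by induction. If $S$ has $k+1$ elements, there is exactly one $z$ with
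$|z| = S$; begin with this $K_z$, which is contractible and contains
$Y_{k-1}(S)$. In both cases every remaining $z$ has at most $k$ distinct
entries, so $Y_{k-1}(|z|)$ is cell-like by induction. Add the remaining spaces
$K_z$ one at a time. At each step we form the union of two cell-like compacta
with cell-like intersection, so the result is cell-like.
\end{proof}

Since $S_x$ has at most $\ell+1$ elements, Lemmas~\ref{lemma:broken},
\ref{lemma:unwanted} and~\ref{lemma:supports} show that $q^{-1}(x)$ is
cell-like. This proves Theorem~\ref{thm:univ}. \qed

\section{Invariants}
\label{sec:inv}

We can now say what to expect of an algebraic topology of finitely
self-similar spaces. The first result describes the groups that occur, and the
other two limit what can be computed from the equations.

\begin{cor}[Cohomology groups]
Let $k \geq 2$. An abelian group is isomorphic to $\check{H}^k(X;\mathbb{Z})$
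for some finitely self-similar space $X$ if and only if it is recursively
presented. In that case $X$ can be taken to be a triadic set.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:univ}, it suffices to prove the first statement for
computable compact sets. Such a set is the intersection of a computable
decreasing sequence of finite unions of dyadic cubes. Its cohomology is
therefore the colimit of a computable sequence of finitely presented abelian
groups, and so is recursively presented.

Conversely, take a group with generators $e_1, e_2, \ldots$ and a computable
list of relators $\sum_i a_{ij} e_i$ ($j \geq 1$), each a finite sum. Let
$B \sub \R^k$ be a union of $(k-1)$-spheres $B_1, B_2, \ldots$ of radii
$2^{-i}$, all tangent at the origin. Then $\check{H}^{k-1}(B)$ is free on
classes $[B_i]$, and $\check{H}^k(B) = 0$.

On each $B_i$ choose, computably, a sequence of disjoint discs shrinking to
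the origin. Define $f: B \to B$ to send everything outside these discs to the
origin, and to wrap the $j$th disc of $B_i$ round $B_j$ with degree $a_{ij}$,
using a constant map if $a_{ij} = 0$. Only finitely many discs are wrapped
round each $B_j$, and we can list them, so $f$ is continuous and can be taken
to be computable. We have $f^*[B_j] = \sum_i a_{ij}[B_i]$, so $\check{H}^k$ of
the mapping cone of $f$ is the given group. The mapping cone is homeomorphic
to the computable set
\[
\{(t(1-t)b,\ t,\ (1-t)f(b)) \mid b \in B,\ t \in [0,1]\}
\cup \{(0,0,b) \mid b \in B\}. \qedhere
\]
\end{proof}

\begin{cor}[No decidable properties of shape]
Consider a property of shapes that holds for some nonempty finitely
self-similar spaces but not for all. No algorithm decides from a graph whether
the triadic set it defines has the property. The same goes for finite systems
in place of graphs.
\end{cor}

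\begin{proof}
Passing to the negation if necessary, suppose that the point has the property.
By Theorem~\ref{thm:univ}, some computable $X \sub [0,1]^N$ does not. For a
Turing machine $e$, let $X_e$ be $\{0\}$ if $e$ never halts, and $2^{-t}X$ if
it halts at time $t$. An algorithm for $X_e$ can be computed from $e$. By
Theorems~\ref{thm:univ} and~\ref{thm:automata}, we can then compute a graph,
and a finite system, describing a space with the shape of $X_e$. This space
has the property just when $e$ never halts.
\end{proof}

This applies, for example, to connectedness, and to the vanishing or finite
generation of $\check{H}^k$ for any $k \geq 1$.

Although Theorem~\ref{thm:univ} concerns shape, it also has consequences for
homeomorphism. The link is the complement theorem of Chapman~\cite{Cha}, in
the form given by Geoghegan and Summerhill~\cite{GS}. We need only the
following case. \emph{Let $N \geq 1$ and $m \geq 2N+3$. Two nonempty compact
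subsets of an $N$-dimensional affine subspace of $\R^m$ have the same shape if
and only if their complements in $\R^m$ are homeomorphic.}

\begin{cor}[The homeomorphism problem]
\label{cor:homeo}
The homeomorphism problem for finitely self-similar spaces, given by finite
systems or by automata, is $\Sigma^1_1$-complete. In particular, it is not
arithmetical.
\end{cor}

\begin{proof}
A homeomorphism between the quotients of $L$ and $L'$ is coded by a closed
subset of $L \times L'$, hence by a tree. By compactness, the condition for a
tree to code a homeomorphism is arithmetical. So the problem is $\Sigma^1_1$.

Isomorphism of computable Boolean algebras is $\Sigma^1_1$-complete~\cite{GK}.
The Stone space of a nontrivial computable Boolean algebra is, uniformly, a
computable subset of the Cantor set. Zero-dimensional compacta have the same
shape just when they are homeomorphic~\cite{MS}. So by
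Theorem~\ref{thm:univ}, it is $\Sigma^1_1$-hard to tell whether two nonempty
triadic sets $K$ and $K'$ have the same shape.

We may suppose that both lie in $[0,1]^N$, with $N \geq 1$. Put $m = 2N+3$,
and embed them in $(0,1)^m$ by $y \mapsto ((y,0) + (1, \ldots, 1))/3$. Let $Q$
be obtained from $[0,1]^m$ by collapsing the union of $K$ and the boundary to
a single point, and define $Q'$ similarly. These spaces are automatic, by
Lemma~\ref{lemma:closure}. Identifying $(0,1)^m$ with $\R^m$ coordinatewise
makes $Q$ the one-point compactification of $\R^m \setminus K$. The added
point separates each of its small neighbourhoods, so it is the only point with
no Euclidean neighbourhood. Hence $Q \cong Q'$ if and only if
$\R^m \setminus K \cong \R^m \setminus K'$, if and only if $K$ and $K'$ have
the same shape.
\end{proof}

\paragraph*{Remark}
This answers the question of Kopra and Salo mentioned in the Introduction. A
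sofically presented system is a quotient of a sofic shift by a sofic
equivalence relation. Given a presentation $\pi: L \to Q$ of one of the spaces
above, take the two-sided shift generated by the sequences
$\cdots {*}{*}{*} \# \xi$, where $\xi \in L$ and $*$, $\#$ are new letters.
Identify two points if they have $\#$ in the same place, followed by sequences
with the same image in $Q$; also identify all the points containing no $\#$.
Both the shift and the relation are sofic. The quotient is the one-point
compactification of $\mathbb{Z} \times Q$, with the translation map. Since the
spaces $Q$ are connected and infinite, two such systems are homeomorphic, or
conjugate, just when $Q \cong Q'$. So neither problem is semidecidable.

\section{Julia sets}
\label{sec:julia}

\begin{thm}[The Julia set conjecture]
\label{thm:julia}
The Julia set of every subhyperbolic rational function is finitely
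self-similar. However, there are continuum many pairwise non-homeomorphic
connected Julia sets of quadratic polynomials that are not finitely
self-similar.
\end{thm}

The first statement follows from Example~\ref{eg:dynamical} and
Theorem~\ref{thm:automata}. For the second, note that there are only countably
many finite systems up to isomorphism. So it is enough to prove the following.

\begin{propn}[Prescribed branching]
\label{propn:branching}
Let $5 \leq v_1 < v_2 < \cdots$ be odd integers. There is a quadratic
polynomial whose Julia set $J$ is connected and has this property: for odd
$v \geq 5$, there exists $z \in J$ such that $J \setminus \{z\}$ has exactly
$v$ components if and only if $v \in \{v_1, v_2, \ldots\}$.
\end{propn}

The proof uses only classical tools, and the proposition may well be familiar
to specialists. Orders of branch points are also used in~\cite{HJ} to study
homeomorphism types in the hyperbolic case.

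Write $f_c(z) = z^2 + c$, with filled Julia set $K_c$ and Julia set $J_c$, and
write $\Mand$ for the Mandelbrot set. The \demph{portrait} of a cycle records
the rational external rays landing at its points, and the \demph{valence} is
the number landing at each point. Here are the facts that we need.
\begin{description}
\item[J1] Each portrait of valence $v \geq 2$ has a \demph{wake}: this is the
  set of $c$ for which $f_c$ has a repelling cycle with that portrait. A wake
  is open and does not contain $0$. Its boundary meets $\Mand$ in a single
  parabolic parameter, its \demph{root}. It has an angular width in
  $(0, 1/v]$, and width is monotone under inclusion. Distinct wakes have
  disjoint boundaries; if their closures meet then the closure of one lies
  inside the other \cite[1.1--1.3]{Mil}.
\item[J2] Let $H$ be a hyperbolic component of $\Mand$ and let $v \geq 2$. The
  point of $\partial H$ with multiplier $e^{2\pi i/v}$ is the root of a wake
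  of valence $v$, and is on the boundary of a hyperbolic component contained
  in that wake. If $f_c$ has a non-repelling cycle in $\mathbb{C}$ then $c$ is
  in the closure of a hyperbolic component (\cite{DH}, \cite[\S6]{Mil}).
\item[J3] Let $c \in \Mand$, $z \in J_c$ and $2 \leq v < \infty$. Then
  $K_c \setminus \{z\}$ has at least $v$ components if and only if at least
  $v$ external rays land at $z$ \cite[\S6.1]{McM}.
\item[J4] If $c \in \Mand$ and $z \in J_c$ has infinite forward orbit, then at
  most four rays land at $z$ (Thurston; see~\cite{Kiw}).
\end{description}

\begin{proof}[Proof of Proposition~\ref{propn:branching}]
Let $H_0$ be the hyperbolic component containing $0$. Given $H_{n-1}$, apply
\textbf{J2} with $v = v_n$. This gives a wake $W_n$ of valence $v_n$, with
root $r_n \in \partial H_{n-1}$, and a hyperbolic component $H_n \sub W_n$
with $r_n \in \partial H_n$.

By \textbf{J1}, if the root of a wake $W$ lies in the closure of a different
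wake $W'$, then $\overline{W} \sub W'$. In particular,
$\overline{W_{n+1}} \sub W_n$. By compactness, we may choose
$c \in \Mand \cap \bigcap_n W_n$. The widths of the $W_n$ tend to $0$, so no
wake is contained in all of them.

First, the $W_n$ are the only wakes containing $c$. For let $W$ be a wake
containing $c$. It meets every $W_n$ and is not contained in all of them, so
it contains some $W_n$. The connected subset
\[
H_0 \cup \{r_1\} \cup H_1 \cup \cdots \cup \{r_n\} \cup H_n
\]
of $\Mand$ meets $W$ and contains $0$, so it contains the root of $W$. The
root is parabolic, so it is some $r_j$, and then $W = W_j$.

Second, every cycle of $f_c$ in $\mathbb{C}$ is repelling. Otherwise $c$ is in
the closure of a hyperbolic component $H$. Then $H$ meets each $W_n$ but not
its boundary, so $H \sub W_n$ for all $n$. By \textbf{J2} there is a wake of
valence $2$ with root on $\partial H$, and this wake is contained in every
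$W_n$, a contradiction. It follows from Sullivan's theorem and the
classification of periodic Fatou components that $K_c = J_c$.

By \textbf{J3}, it remains to decide for which odd $v \geq 5$ there is a point
at which exactly $v$ rays land. Each $v_n$ occurs, since $c \in W_n$.
Conversely, suppose that exactly $v$ rays land at $z$. By \textbf{J4}, the
orbit of $z$ reaches a cycle. The number of rays landing at a point $w$ equals
the number landing at $f_c(w)$, unless $w = 0$, in which case it is twice that
number. Since $v$ is odd, exactly $v$ rays land at each point of the cycle.
They are permuted by an iterate of $f_c$, so are rational. Thus $f_c$ has a
repelling cycle of valence $v$. The corresponding wake contains $c$, so it is
some $W_n$, and $v = v_n$.
\end{proof}

\end{document}
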